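# A stack rule for spin-preserving Knuth correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Leeuwen constructed a bijection, respecting weights and spin, between matrices with entries in $\mathbf N^r$ and pairs of semistandard $r$-ribbon tableaux of equal shape. We give a short proof of the local theorem on which it rests, in the original generality of arbitrary doubly infinite bit sequences. A matrix entry is written as a word in two letters. The whole construction then becomes one equation between words, which is solved by deleting a last letter. Preservation of spin comes from a symmetry of a bilinear form, and the same form handles the asymmetric correspondence.

*Mathematics Subject Classification:* 05E10.

## 1. Introduction

This paper gives a new proof of the main theorem of van Leeuwen [9]. The proof consists of Section 3 and §4.2. We begin with a special case that needs no knowledge of tableaux and already suggests the method. An integer $r>0$ is fixed throughout.

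### 1.1. An enumerative problem

Let $s:\mathbf Z\to\{0,1\}$ describe an arrangement of beads on a line of sites. Visit the sites from left to right. When a vacant site $i$ is visited and there is a bead at $i-r$, that bead may *hop* to $i$. Only finitely many hops are made in all. A hop over $h$ other beads has weight $XY^h$. Let $R(s)$ be the sum, over all ways of proceeding, of the product of these weights. Define $L(s)$ in the same way with left and right interchanged.

**1.1.1. Claim.** *Suppose that $s$ has the constant value $\alpha$ far to the left and the constant value $\beta$ far to the right. Then*
$$R(s)\,Z^{\beta}=L(s)\,Z^{\alpha},\qquad\text{where } Z=\prod_{h=0}^{r-1}\frac1{1-XY^h}.$$

This contains the three enumerative claims of [9, §1.1]. By the classical device of stars and bars, $Z$ counts the words
$$\mathsf B\mathsf R^{a_0}\,\mathsf B\mathsf R^{a_1}\cdots\mathsf B\mathsf R^{a_{r-1}} .$$
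Our method is to read such a word from its end as a list of instructions to the beads: $\mathsf R$ means "hop" and $\mathsf B$ means "stay". Further instructions are appended along the way. The claim will be proved at the end of §4.2.

### 1.2. Background

Fomin [2] showed that correspondences like Knuth's [4] can be assembled from local bijections, called shape data in [9]. Stanton and White [12] gave a Schensted correspondence for ribbon tableaux. Shimozono and White [11] found one that respects the spin statistic of Lascoux, Leclerc and Thibon [7], and extended it to the case where one of the two tableaux is semistandard. The fully semistandard case is the theorem of [9]. We know of no other bijective proof of it for general $r$.

The resulting Cauchy identity has several non-bijective proofs. It follows from the Heisenberg relations of Kashiwara, Miwa and Stern [3]; see [5]. Lam [6] proved the underlying commutation relation one diagonal at a time. He uses relations among ribbon operators, a description of the heights of consecutive addable and removable ribbons, and symmetric functions of auxiliary diagonal operators. Corteel, Gitlin, Keating and Meza [1] derived the identity from a Yang–Baxter equation. For $r=1$ such equations also produce the RSK bijection; see the survey [10].

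The bijection in this paper is van Leeuwen's. From [9] we also take the witness of a strip, the reversal symmetry, and the use of sums of $r$ consecutive bits, which builds on [11]. The introduction of [9] even remarks that the $r$ counters of the algorithm are used in the manner of a stack.

Two changes shorten the proof.

* We put the separators between the counters on the stack, and push and pop them like any other letter. In [9] the construction is specified by five conditions, and an auxiliary vanishing condition on the counters has to be carried through a case analysis. Here there is one equation. The vanishing condition merely says that a word with $h$ separators has $h$ blocks.
* We describe strips by a linear equation and spin by a bilinear form. The comparison of heights in nested strips, proved in [9] by induction on the number of ribbons, becomes the cancellation of two equal terms.

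Sections 2 and 3 recall Fomin's construction and set up ribbons. Section 4 contains the main proof, and recovers the theorem of [9] in its original formulation. Section 5 treats the asymmetric correspondence. Apart from the standard dictionary between partitions and beads, no earlier result is assumed.

## 2. Review of Fomin's construction

Consider a set of shapes with a relation $\preceq$, not necessarily transitive, and a set $S$. A *shape datum* is a family of bijections
$$b_{\mu,\nu}:\{\kappa:\mu\preceq\kappa\succeq\nu\}\longrightarrow S\times\{\lambda:\mu\succeq\lambda\preceq\nu\}.$$
Fix a shape $\gamma$ such that $\lambda\preceq\gamma$ holds exactly when $\lambda=\gamma$. A *growth* assigns shapes to the points of a rectangular grid, with $\gamma$ along the top and left sides, and elements of $S$ to its cells. Every cell, with entry $a$ and corners $\left(\begin{smallmatrix}\lambda&\mu\\ \nu&\kappa\end{smallmatrix}\right)$, must satisfy $b_{\mu,\nu}(\kappa)=(a,\lambda)$.

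Any matrix $A$ of entries extends to a unique growth, by working from the top left corner. Any two chains $P,Q$ from $\gamma$ to a common shape, placed along the bottom and right sides, also extend to a unique growth, by working from the bottom right corner. Indeed the chains so produced along the top and left sides end in $\gamma$, and are therefore constant. The resulting bijection $A\leftrightarrow(P,Q)$ is the *Knuth correspondence* of the shape datum. The same argument applies if different relations are used horizontally and vertically.

## 3. Ribbons and spin

### 3.1. Edge sequences and horizontal strips

A *bit sequence* is a map $s:\mathbf Z\to\{0,1\}$. We identify a finite subset of $\mathbf Z$ with its indicator function. Sequences are added and compared termwise, and $f^+$ denotes the shifted sequence $f^+_i=f_{i+r}$.

**3.1.1. Definition.** *For bit sequences $s,t$, we call $t/s$ a horizontal strip, and write $s\preceq t$, if there is a finite set $I$ with*
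$$s+I=t+I^+\le1. \tag{1}$$
*We call $I$ the ribbon set and $w=s+I$ the witness of the strip, and put $|t/s|=\#I$.*

The ribbon set is unique, because $t-s=I-I^+$ and the map $f\mapsto f-f^+$ is injective on finitely supported sequences.

Equation (1) says that $t$ is reached from $s$ by the hops $i-r\to i$, for $i\in I$ in increasing order. In that process site $j$ first gains $I_j$ beads and later loses $I_{j+r}$. So it holds $s_j$, $w_j$, $t_j$ beads in turn, and the hops are legal exactly when all these numbers are bits. Definition 3.1.1 is thus the definition of [9, §5.2].

The *edge sequence* of a partition $\lambda$ has its beads at $\lambda_j-j$ for $j\ge1$. Adding an $r$-ribbon with its top right square on diagonal $i$ amounts to the hop $i-r\to i$. The height of the ribbon (its number of rows minus one) is the number of beads passed over; see [8]. We identify partitions with their edge sequences. Then (1) describes the usual horizontal $r$-ribbon strips, and a *semistandard $r$-ribbon tableau* is a chain of partitions for $\preceq$. Its *weight* lists the numbers of ribbons in its strips. An *$r$-core* is a partition from which no $r$-ribbon can be removed.

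We shall also use the reversal $s^\diamond_i=s_{-1-i}$. Substitution in (1) shows that if $t/s$ is a horizontal strip with ribbon set $I$ and witness $w$, then $s^\diamond/t^\diamond$ is one with ribbon set $\{r-1-i:i\in I\}$ and witness $w^\diamond$.

### 3.2. Spin as a bilinear form

When the hop to $i$ is made, each site $j$ with $0<i-j<r$ holds $w_j$ beads. The *spin* of the strip, which is half the sum of the heights, is therefore
$$\operatorname{spin}(t/s)=\tfrac12\langle I,w\rangle,\qquad\text{where }\ \langle f,g\rangle=\sum_{0<i-j<r}f_i\,g_j. \tag{2}$$
The spin of a tableau is the sum of the spins of its strips. Since $0<i-j<r$ is equivalent to $0<(j+r)-i<r$, finitely supported sequences satisfy
$$\langle f,g^+\rangle=\langle g,f\rangle. \tag{3}$$

**3.2.1. Lemma.** *Let $m/l$ and $k/l$ be horizontal strips with ribbon sets $I\subseteq K$, and put $w=l+K$. Then $k/m$ is a horizontal strip with ribbon set $\bar I=K-I$, and*
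$$\operatorname{spin}(k/m)-\operatorname{spin}(m/l)=\tfrac12\langle K-2I,w\rangle .$$

*Proof.* From $m=l+I-I^+$ and $k=w-K^+$ we get $m+\bar I=k+\bar I^+=w-I^+\le1$, which is (1) for $k/m$. The witness of $m/l$ is $w-\bar I$. By (3), twice the difference of the spins is
$$\langle\bar I,w-I^+\rangle-\langle I,w-\bar I\rangle=\langle\bar I-I,w\rangle.\qquad\square$$

## 4. A shape datum from a stack

For $a=(a_0,\dots,a_{r-1})\in\mathbf N^r$ put $|a|=\sum_ja_j$ and $c(a)=\sum_jja_j$. The unit vectors are $e_0,\dots,e_{r-1}$.

### 4.1. Informal description, an example

Let partitions $\mu\succeq\lambda\preceq\nu$ and $a\in\mathbf N^r$ be given. Start with the beads of $\lambda$ and the word $\mathsf B\mathsf R^{a_0}\cdots\mathsf B\mathsf R^{a_{r-1}}$. For each $i$ in increasing order, do two things.

1. Append $\mathsf B$ if $\lambda$ has a bead at $i$. Append one $\mathsf R$ for each of $\mu/\lambda$ and $\nu/\lambda$ whose ribbon set contains $i$.
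2. If there is currently a bead at $i-r$, delete the last letter. That bead hops to $i$ if the letter is $\mathsf R$, and stays if it is $\mathsf B$.

The final position of the beads is $\kappa$. Forced moves need no separate treatment. A bead whose way is blocked reads the $\mathsf B$ just appended, and a bead that has to hop on account of $\mu$ or $\nu$ reads an $\mathsf R$ just appended.

For example, take $r=3$, $\lambda=(5,1)$, $\mu=(6,6)$, $\nu=(5,4)$ and $a=(0,1,0)$. The beads start at $4,-1,-3,-4,\dots$, and the two ribbon sets are $\{2,5\}$ and $\{2\}$. The word is $\mathsf{BBRB}$ until $i=-2$ is reached.

| $i$ | −2 | −1 | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| appended | | B | | | RR | | B | R | | | |
| deleted | B | B | R | | R | R | | R | B | B | B |
| new word | BBR | BBR | BB | BB | BBR | BB | BBB | BBB | BB | B | empty |

Hops occur at $0,2,3,5$, and $\kappa=(6,6,6)$. The spins of $\kappa/\mu$ and $\kappa/\nu$ are $0$ and $\frac32$, while those of $\mu/\lambda$ and $\nu/\lambda$ are $\frac12$ and $0$. The totals differ by $1=c(a)$.

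### 4.2. Formal description

We now allow arbitrary bit sequences. Put
$$h_i(s)=s_{i-r}+\dots+s_{i-1},\qquad h_\ll(s)=\liminf_{i\to-\infty}h_i(s),\qquad h_\gg(s)=\liminf_{i\to+\infty}h_i(s).$$
Changing finitely many bits affects neither $h_\ll$ nor $h_\gg$.

For $0\le h\le r$, say that $a\in\mathbf N^r$ *fits* $h$ if $a_j=0$ for all $j\ge h$. In that case the word
$$[a,h]=\mathsf B\mathsf R^{a_0}\,\mathsf B\mathsf R^{a_1}\cdots\mathsf B\mathsf R^{a_{h-1}}$$
is called the *stack* of *level* $h$ and *load* $a$. The stacks are exactly the words that have at most $r$ letters $\mathsf B$ and do not begin with $\mathsf R$. A stack determines its level and load, and final letters $\mathsf B$ have no effect on the load.

**4.2.1. Definition.** *A square consists of bit sequences $l,m,n,k$ and stacks $\sigma_i$ $(i\in\mathbf Z)$ as follows. The pairs $m/l$, $n/l$, $k/l$ are horizontal strips whose ribbon sets $I,J,K$ satisfy $I,J\subseteq K$. With $w=l+K$, each $\sigma_i$ has level $h_i(w)$, and*
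$$\boxed{\ \sigma_i\,\mathsf B^{\,l_i}\,\mathsf R^{\,I_i+J_i}=\sigma_{i+1}\,\mathsf B^{\,k_{i-r}}\,\mathsf R^{\,K_i}.\ } \tag{4}$$

The definition is symmetric in $m$ and $n$. By Lemma 3.2.1, $k/m$ and $k/n$ are horizontal strips too. If $i\in K$ then $l_i=k_{i-r}=0$ and $w_{i-r}=w_i=1$, so (4) reads
$$\sigma_i\mathsf B^{l_i}=\sigma_{i+1}\mathsf B^{k_{i-r}}\quad(i\notin K),\qquad\quad\sigma_i\mathsf R^{I_i+J_i}=\sigma_{i+1}\mathsf R\quad(i\in K). \tag{5}$$

Let $a(i)$ be the load of $\sigma_i$, and put $g_i=\sum_{0<i-j<r}w_j$. In the first case of (5) the load does not change. In the second, only the last block of the stack can change, and its index is $h_i(w)-1=g_i$. Hence
$$a(i)-a(i+1)=(K_i-I_i-J_i)\,e_{g_i}\qquad\text{for all }i. \tag{6}$$
In particular $a(i)$ has a constant value $a_\ll$ far to the left, and a constant value $a_\gg$ far to the right. These *initial* and *final loads* fit $h_\ll(l)$ and $h_\gg(l)$ respectively, since those levels occur arbitrarily far out.

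**4.2.2. Proposition.** *Every square satisfies*
$$|k/m|-|n/l|=|k/n|-|m/l|=|a_\ll|-|a_\gg|, \tag{7}$$
$$\operatorname{spin}(k/m)+\operatorname{spin}(k/n)-\operatorname{spin}(m/l)-\operatorname{spin}(n/l)=c(a_\ll)-c(a_\gg). \tag{8}$$
*Moreover $k^\diamond,m^\diamond,n^\diamond,l^\diamond$, with the stacks $(\sigma_{r-i})_{i\in\mathbf Z}$, form a square in which the initial and final loads are interchanged.*

*Proof.* Sum (6) over $i$. Taking the sum of coordinates gives $|a_\ll|-|a_\gg|=\#K-\#I-\#J$, which is (7). Applying $c$ gives $c(a_\ll)-c(a_\gg)=\langle K-I-J,w\rangle$, which is (8) by Lemma 3.2.1.

For the reversed data, the ribbon sets are the images of $K-I$, $K-J$, $K$ under $i\mapsto r-1-i$. The levels are right because $h_i(w^\diamond)=h_{r-i}(w)$. Equation (4) at position $r-1-i$ becomes
$$\sigma_{i+1}\mathsf B^{k_{i-r}}\mathsf R^{2K_i-I_i-J_i}=\sigma_i\mathsf B^{l_i}\mathsf R^{K_i}.$$
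For $i\notin K$ this is (5). For $i\in K$ it follows from (5) by appending $\mathsf R^{2-I_i-J_i}$ to both sides and cancelling one $\mathsf R$. $\square$

**4.2.3. Theorem.** *Let $m\succeq l\preceq n$ be bit sequences, and let $a_\ll\in\mathbf N^r$ fit $h_\ll(l)$. There is exactly one square with these $l,m,n$ and with initial load $a_\ll$.*

*Proof.* Call the left side of (4) $\tau_i$. As $k_{i-r}+K_i=w_{i-r}$, that equation amounts to the following rule.

> If $w_{i-r}=0$, then $\sigma_{i+1}=\tau_i$ and $K_i=0$. If $w_{i-r}=1$, then $\sigma_{i+1}$ is $\tau_i$ without its last letter, and $K_i=1$ exactly when that letter is $\mathsf R$.

So $\sigma_i$ and $w_{i-r}$ determine $\sigma_{i+1}$, $K_i$, $w_i=l_i+K_i$ and the bit $k_{i-r}=w_{i-r}-K_i$. Far enough to the left, any square with the given data has
$$K_i=0,\qquad k_i=w_i=l_i,\qquad\sigma_i=[a_\ll,h_i(l)]. \tag{9}$$
This proves uniqueness.

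For existence, use (9) as a definition far to the left, where $I_i=J_i=0$ and $h_i(l)\ge h_\ll(l)$. There (4) holds because $h_i(l)+l_i=h_{i+1}(l)+l_{i-r}$. Then continue by the rule. Assume inductively that $I_j,J_j\le K_j$ and $w_j\le1$ for $j<i$, and that $\sigma_i$ is a stack of level $h_i(w)$.

* If $w_{i-r}=1$, then $\sigma_i$ has positive level. So there is a letter to delete.
* If $l_i=1$, then $I_i=J_i=0$, so $\tau_i$ ends in $\mathsf B$ and $K_i=0$. Thus always $w_i\le1$.
* If $i\in I$, then $w_{i-r}\ge l_{i-r}+I_{i-r}=m_{i-r}+I_i\ge1$ and $\tau_i$ ends in $\mathsf R$, so $K_i=1$. The same holds for $J$.

By the first and third points, $\mathsf R$ is appended only to a non-empty stack, so $\sigma_{i+1}$ does not begin with $\mathsf R$. Its number of letters $\mathsf B$ is
$$h_i(w)+l_i-k_{i-r}=h_i(w)+w_i-w_{i-r}=h_{i+1}(w).$$
This completes the induction. Each element of $K$ uses up a letter $\mathsf R$, and only $|a_\ll|+\#I+\#J$ of these are ever supplied. So $K$ is finite, and $l+K=k+K^+=w\le1$ shows that $k/l$ is a horizontal strip. $\square$

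**4.2.4. Corollary.** *For any bit sequences $m,n$, squares define a bijection between*

* *the pairs $(a_\ll,l)$ with $m\succeq l\preceq n$ and $a_\ll$ fitting $h_\ll(m)$, and*
* *the pairs $(a_\gg,k)$ with $m\preceq k\succeq n$ and $a_\gg$ fitting $h_\gg(m)$.*

*It satisfies (7) and (8), and is unchanged when $m$ and $n$ are interchanged.*

*Proof.* Every square contains one pair of each kind. A pair of the first kind lies in exactly one square by Theorem 4.2.3. So does a pair of the second kind, by the same theorem and the reversal of Proposition 4.2.2. $\square$

If $m$ and $n$ are partitions, then so are $l$ and $k$. In that case $h_\ll=r$ and $h_\gg=0$, so $a_\ll$ is arbitrary and $a_\gg=0$. The corollary then reads as follows.

**4.2.5. Theorem.** *Partitions, with the relation $\preceq$ and with $S=\mathbf N^r$, admit a shape datum with $b_{\mu,\nu}=b_{\nu,\mu}$ such that $b_{\mu,\nu}(\kappa)=(a,\lambda)$ implies*
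$$|\kappa/\mu|-|\nu/\lambda|=|\kappa/\nu|-|\mu/\lambda|=|a|,$$
$$\operatorname{spin}(\kappa/\mu)+\operatorname{spin}(\kappa/\nu)=\operatorname{spin}(\mu/\lambda)+\operatorname{spin}(\nu/\lambda)+c(a).\qquad\square$$

**4.2.6. Corollary.** *Let $\gamma$ be an $r$-core. There is a bijection between $M\times N$ matrices $A$ over $\mathbf N^r$ and pairs $(P,Q)$ of semistandard $r$-ribbon tableaux, with $N$ and $M$ strips respectively, of a common shape $\lambda/\gamma$. It satisfies*
$$\operatorname{wt}(P)_j=\sum_i|A_{i,j}|,\qquad\operatorname{wt}(Q)_i=\sum_j|A_{i,j}|,\qquad\operatorname{spin}(P)+\operatorname{spin}(Q)=\sum_{i,j}c(A_{i,j}),$$
*and transposing $A$ interchanges $P$ and $Q$.*

*Proof.* Apply Section 2. Sum the identities of Theorem 4.2.5 over a column, a row, and the whole grid, respectively. Interior edges cancel, and the top and left sides contribute nothing. Since $b_{\mu,\nu}=b_{\nu,\mu}$, the transpose of a growth is a growth. $\square$

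Write $G_{\lambda/\gamma}(X)=\sum_Pq^{\operatorname{spin}(P)}X^{\operatorname{wt}(P)}$, summed over the tableaux of shape $\lambda/\gamma$. We have proved bijectively that
$$\sum_\lambda G_{\lambda/\gamma}(X)\,G_{\lambda/\gamma}(Y)=\prod_{i,j}\prod_{h=0}^{r-1}\frac1{1-q^hX_iY_j}.$$
Claim 1.1.1 is the case $m=n=s$ of Corollary 4.2.4. There $h_\ll=r\alpha$ and $h_\gg=r\beta$, while (7) and (8) match the exponents of $X$ and $Y$.

### 4.3. Basic square configurations

The results above are complete as they stand. However, the main theorem of [9, §5.2] is phrased in terms of *basic square configurations*. We now deduce it in that form, which also shows that the two bijections coincide.

In such a configuration $m/l$, $n/l$, $k/m$, $k/n$ and $k/l$ are all horizontal strips. Define $I,J,K,w,g_i$ as before. By injectivity of $f\mapsto f-f^+$, the ribbon sets of $k/m$ and $k/n$ are $K-I$ and $K-J$; in particular $I,J\subseteq K$. Four of the five defining conditions in [9] then say that there is a map $a:\mathbf Z\to\mathbf N^r$ satisfying (6), with limiting values $a_\ll$ and $a_\gg$. The remaining condition is
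$$a(i)_{g_i}=0\quad\text{whenever }w_{i-r}\ne w_i. \tag{10}$$

**4.3.1. Theorem.** *For $l,m,n,a_\ll$ as in Theorem 4.2.3, there are unique $k$ and $a_\gg$ completing them to a basic square configuration. In it, $a(i)$ fits $h_i(w)$ for every $i$, and $a_\gg$ fits $h_\gg(l)$.*

*Proof.* The loads of the square of Theorem 4.2.3 satisfy (6) and the last sentence of the statement. If $w_{i-r}\ne w_i$ then $i\notin K$, so $a(i)=a(i+1)$ fits both $h_i(w)=g_i+w_{i-r}$ and $h_{i+1}(w)=g_i+w_i$. One of these is $g_i$, which gives (10).

A configuration with the given data is determined by its set $K$. Suppose two such sets first differ at $i$. Then $i\notin I\cup J$, and the two configurations share $a(i)$, $g_i$ and $w_{i-r}$. The one with $i\in K$ shows that $w_{i-r}=1$, $l_i=0$ and, by (6), $a(i)_{g_i}>0$. The other has $w_i=0$, and so violates (10). $\square$

## 5. The asymmetric correspondence

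Identity (3) also shortens the proof for the second construction of [9]. We keep the matching of rises with falls from [9, §6]. The auxiliary growth diagram used there to compare spins is no longer needed.

Call $t/s$ a *vertical strip* with ribbon set $J$ if $t$ is reached from $s$ by the hops to $i\in J$ in decreasing order. Now each site loses a bead before it gains one, so the condition is $s-J^+=t-J\ge0$. We call this common value $v$ the witness. Half the sum of the heights is $\operatorname{spin}^{\rm t}(t/s)=\frac12\langle J,v\rangle$.

**5.1. Theorem.** *Let $m,n$ be partitions. The pairs $(a,l)$ with $a\in\{0,1\}^r$, $m/l$ horizontal and $n/l$ vertical are in bijection with the $k$ for which $k/n$ is horizontal and $k/m$ is vertical. The bijection satisfies $|k/m|-|n/l|=|k/n|-|m/l|=|a|$ and*
$$\operatorname{spin}(k/n)+\operatorname{spin}^{\rm t}(k/m)-\operatorname{spin}(m/l)-\operatorname{spin}^{\rm t}(n/l)=c(a).$$

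*Proof.* We may assume that some $l$ or some $k$ exists. Denote the ribbon sets of $m/l$, $n/l$, $k/n$, $k/m$ by $I,J,I',J'$. Both $I-J$ and $I'-J'$, when defined, equal the unique finitely supported solution $\delta$ of $m-n=\delta-\delta^+$. Put $z=n+\delta=m+\delta^+$. The four witnesses are
$$z+J^+,\qquad z-I,\qquad z+J',\qquad z-I'^+.$$
As $z$ lies between the first two or between the last two, it is a bit sequence.

Choosing $l$ amounts to choosing finite sets $I,J$ with
$$I_i-J_i=\delta_i,\qquad I_i\le1-m_{i-r},\qquad J_i\le n_i,$$
since $l=m+I^+-I=n-J+J^+$ then automatically lies between $0$ and $1$. Likewise, choosing $k$ amounts to choosing finite sets $I',J'$ with
$$I'_i-J'_i=\delta_i,\qquad I'_i\le1-n_i,\qquad J'_i\le m_{i-r}.$$
Now $\delta_i=z_i-n_i=z_{i-r}-m_{i-r}$. If $m_{i-r}=n_i$, the two systems at $i$ coincide and have exactly one solution. Otherwise $\delta_i=0$. At a *rise*, where $(m_{i-r},n_i)=(0,1)$, the bit $I_i=J_i$ is free and $I'_i=J'_i=0$. At a *fall*, where $(m_{i-r},n_i)=(1,0)$, the bit $I'_i=J'_i$ is free and $I_i=J_i=0$.

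Start with the word of bits $a_0\cdots a_{r-1}$ and let $i$ increase. At a rise, append $I_i$. At a fall, delete the last bit and take it as $I'_i$. Since $h_{i+1}(z)-h_i(z)=n_i-m_{i-r}$, the word has length $h_i(z)$ before step $i$. So deletion is always possible, the word ends up empty, and running the steps backwards inverts the procedure.

The bit moved at step $i$ occupies place $\min(h_i(z),h_{i+1}(z))=\sum_{0<i-j<r}z_j$, counting from $0$. Hence $D=I'-I=J'-J$ satisfies $\sum_iD_i=|a|$ and $\langle D,z\rangle=c(a)$. By (3), twice the difference of spins in the statement is
$$\langle I',z+J'\rangle+\langle J',z-I'^+\rangle-\langle I,z+J^+\rangle-\langle J,z-I\rangle=2\langle D,z\rangle.\qquad\square$$

Section 2 now gives a bijection from matrices over $\{0,1\}^r$ to pairs $(P,Q)$ of equal shape, where $P$ is a chain of horizontal strips and $Q$ a chain of vertical strips. The weight and spin formulas of Corollary 4.2.6 hold, with $\operatorname{spin}^{\rm t}(Q)$ in place of $\operatorname{spin}(Q)$.

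## 6. Conclusion

Van Leeuwen's shape datum is described by the single equation (4). Reading it from left to right gives insertion, and reading it from right to left gives extraction. Counting the letters $\mathsf R$ gives the weights. Counting them according to the number of letters $\mathsf B$ before them gives the spin. The conditions at infinity that arise for general bit sequences express only that a load must fit on its stack.

## References

1. S. Corteel, A. Gitlin, D. Keating and J. Meza, *A vertex model for LLT polynomials*, arXiv:2012.02376.
2. S. Fomin, *Schur operators and Knuth correspondences*, J. Combin. Theory Ser. A **72** (1995), 277–292.
3. M. Kashiwara, T. Miwa and E. Stern, *Decomposition of $q$-deformed Fock spaces*, Selecta Math. **1** (1995), 787–805.
4. D. E. Knuth, *Permutations, matrices, and generalized Young tableaux*, Pacific J. Math. **34** (1970), 709–727.
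5. T. Lam, *Ribbon tableaux and the Heisenberg algebra*, arXiv:math/0310250.
6. T. Lam, *Ribbon Schur operators*, arXiv:math/0409463.
7. A. Lascoux, B. Leclerc and J.-Y. Thibon, *Ribbon tableaux, Hall–Littlewood functions, quantum affine algebras, and unipotent varieties*, J. Math. Phys. **38** (1997), 1041–1068.
8. M. A. A. van Leeuwen, *Edge sequences, ribbon tableaux, and an action of affine permutations*, European J. Combin. **20** (1999), 179–195.
9. M. A. A. van Leeuwen, *Spin-preserving Knuth correspondences for ribbon tableaux*, Electron. J. Combin. **12** (2005), R10. Section numbers refer to arXiv:math/0312020.
10. L. Petrov, *From Yang–Baxter to Robinson–Schensted–Knuth*, arXiv:2609.18502.
11. M. Shimozono and D. E. White, *Color-to-spin ribbon Schensted algorithms*, Discrete Math. **246** (2002), 295–316.
12. D. W. Stanton and D. E. White, *A Schensted algorithm for rim hook tableaux*, J. Combin. Theory Ser. A **40** (1985), 211–247.
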